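\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\ido{\mathrm{I}\Delta_0}
\newcommand\bs{\mathrm{B}\Sigma_1}
\newcommand\NN{\mathbb{N}}
\newcommand\HH{\mathcal{H}}
\newcommand\FF{\mathfrak{F}}
\newcommand\cell{\mathrm{Cell}}
\newcommand\res{{\upharpoonright}}

\title{End extensions of models of bounded induction\\ relative to an oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a recursively axiomatized $\Pi_1$ theory $T\supseteq\ido(\alpha)$, true for a suitable oracle, such that a countable model of $T$ has a proper end extension to a model of $T$ if and only if it satisfies $\Sigma_1$ collection. Thus the end extension problem of Kirby and Paris has a positive answer relative to an oracle, and a negative solution of the original problem cannot relativize. The result is unconditional.
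\end{abstract}

\section{Introduction}

In arithmetic, collection is the axiomatic counterpart of having an end extension. Paris and Kirby \cite{PK} proved that, for $n\ge2$, a countable model of $\ido$ has a proper $\Sigma_n$-elementary end extension exactly when it satisfies $\mathrm{B}\Sigma_n$. At the lowest level only one direction is known: a model with a proper end extension to a model of $\ido$ satisfies $\bs$. The \emph{end extension problem} asks whether the converse holds for countable models. It is one of the central open problems about weak arithmetic (cf.\ \cite{WP,CK}).

Wilkie and Paris \cite{WP} proved the converse for models in which exponentiation is total. They also showed that it fails in general if $\ido$ proves that the $\Delta_0$ hierarchy collapses. Adamowicz \cite{Ada93} obtained an unconditional counterexample with $\ido$ replaced by $\ido+\Omega_1+\tau$, for a certain true $\Pi_1$ sentence $\tau$. In view of these results one may look for a general argument, based on incompleteness, that produces a counterexample whatever the state of complexity theory is.

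A way to test such hopes was proposed by Ko\l odziejczyk \cite{Kol}. One adds a predicate $\alpha$ together with recursively many $\Pi_1$ axioms about it, and asks whether the expected answer survives. He studied a different problem from \cite{WP}, whether $\ido+\neg\exp$ proves $\bs$ (see also \cite{AKP}), and showed that each finite fragment of collection can be made provable in this way. The end extensions he obtains from oracles satisfy a fixed amount of induction. In the end extension problem they have to satisfy the whole theory, including the new axioms.

We show that the relativized end extension problem can have a \emph{positive} answer. There is a sound, recursively axiomatized $\Pi_1$ extension $T$ of $\ido(\alpha)$ for which collection characterizes the countable models that have proper end extensions to models of $T$. To our knowledge no such theory was known. Theorem \ref{t:main} gives the exact statement. The same theory answers the relativized form of a question of Enayat, \L e\l yk and Visser \cite{ELV} on completions of $\ido$ of restricted complexity.

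The problem for $\ido$ itself remains open. Our theory has infinitely many axioms besides induction, and it would be interesting to know whether finitely many suffice.

\section{Setting and statement of the theorem}\label{s:statement}

The language consists of $0,1,+,\cdot,\le$ and one unary predicate $\alpha$. The theory $\ido(\alpha)$ is $\mathrm{PA}^-$ with induction for bounded formulas of this language, in its usual $\Pi_1(\alpha)$ axiomatization. The scheme $\bs(\alpha)$ is
\[
\forall x\le b\,\exists z\,\delta(x,z)\ \to\ \exists w\,\forall x\le b\,\exists z\le w\,\delta(x,z),
\]
where $\delta$ is bounded and may have parameters. We use the standard facts about overspill, coding and the graph of exponentiation in $\ido$ (see \cite{HP}). Tuples are coded by the Cantor pairing function $\langle\cdot,\cdot\rangle$, and logarithms are binary. The cut of elements bounded by a standard power of $b$ is written $b^{\NN}$.

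We view an initial interval as a structure for $\le$, $\alpha$ and the graphs of $+$ and $\cdot$. Formulas in this vocabulary are called \emph{relational}, and $\chi^{\le w}$ says that $\chi$ holds in $[0,w]$. A \emph{test} is a formula $\sigma(x,w)$ of the form $x\le w\wedge\chi^{\le w}(x)$. Every $\Sigma_1(\alpha)$ formula with free variable $x$ is equivalent in $\ido(\alpha)$ to $\exists w\,\sigma(x,w)$ for some test $\sigma$.

\begin{thm}\label{t:main}
There are a recursive set $A\subseteq\NN$ and a recursively axiomatized $\Pi_1(\alpha)$ theory $T\supseteq\ido(\alpha)$, true in $(\NN,A)$, such that the following are equivalent for every countable $M\models T$:
\begin{enumerate}
\item $M\models\bs(\alpha)$;
\item $M$ has a proper end extension to a model of $T$.
\end{enumerate}
\end{thm}

Here is an outline of the proof. Between two consecutive terms of a fast growing sequence, the oracle describes a structure that reaches past the second of them. A model that ends between the two terms can use this description to build an end extension. The structure described contains no further description of the same kind. Instead it raises an \emph{alarm}, and so we must also extend models with an alarm.

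For these models $T$ has a second mechanism. Each $\Sigma_1$ event $\sigma$ has a fixed $\Sigma_1$ certificate $\sigma^\bot$ of its impossibility. Whenever a fact provably excludes $\sigma$, the certificate must appear, however complex that fact is. Collection can then be applied to the certificates, and this yields an end extension.

The main difficulty is that the second mechanism might be inconsistent. Certificates are themselves facts. They exclude further events and so force further certificates, as in the surprise examination paradox. Lemma \ref{l:safe} shows that this process can be kept going, and Lemma \ref{l:oracle} realizes it with a single predicate.

\begin{rem}
The opposite relativized answer is easy to obtain. Let $T'$ be $\ido(\alpha)$ with the $\Pi_1$ axiom ``if $\alpha(c)$, then $2^c$ does not exist'', which is true for the empty oracle. In a countable model of PA take a nonstandard $c$, let $\alpha=\{c\}$, and let $M$ consist of all $z$ with $z^n<2^c$ for every standard $n$. Then $M\models T'+\bs(\alpha)$. A new element $z$ of an end extension to a model of $\ido$ satisfies $n\log z\ge c$ for some standard $n$. Hence $2^c$ exists there, and $T'$ fails.
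\end{rem}

No consistent completion of $\ido+\exp$ is axiomatized by $\Sigma_n$ sentences for a fixed $n$. Whether $\ido$ has such a completion is open \cite{ELV}. Our construction gives one for $\ido(\alpha)$.

\begin{cor}\label{c:complete}
There is a consistent completion of $\ido(\alpha)$ that is axiomatized by $\Pi_2(\alpha)$ sentences, and in which every formula is equivalent to a $\Sigma_1(\alpha)$ formula.
\end{cor}

\section{Announcements and oracles}\label{s:oracle}

We begin with a finite process of announcements. Step $s\ge0$ has \emph{level} $\ell(s)$, the least $j$ such that $2^j$ does not divide $s+1$. Level $j$ occurs once in any $2^j$ consecutive steps. An announcement of level $j$ lists the ways in which the announcements of lower levels are still allowed to continue.

Fix $H\ge1$. By recursion on $j\ge0$, let $\HH_j$ be the set of sequences $u=(Y_0,\dots,Y_{m-1})$ of length $|u|=m\le H$ such that $Y_s\subseteq\HH_{\ell(s)-1}$ if $\ell(s)\le j$, and $Y_s=\emptyset$ otherwise. The elements of $\HH=\HH_H$ are called \emph{histories}. We write $u\res s$ for the initial segment of length $s$. The map $\pi_j:\HH\to\HH_j$ replaces the entries of level above $j$ by $\emptyset$, and $\pi^s$ abbreviates $\pi_{\ell(s)-1}$.

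A history $u$ with entries $Y_s$ is \emph{$0$-safe} if it respects its own announcements:
\[
\pi^s(u\res m)\in Y_s\qquad\text{whenever } s<m\le|u| .
\]
Suppose that $r$-safe histories have been defined. For $u$ of length $s<H$ put
\[
P_r(u)=\{\pi^s(u'\res m): u'\text{ is $r$-safe},\ u'\text{ extends }u,\ s<m\le|u'|-r\}.
\]
A history $u$ is \emph{$(r+1)$-safe} if it is $r$-safe and $Y_s\subseteq P_r(u\res s)$ for all $s<|u|$. Thus it only allows continuations that can be realized $r$-safely with $r$ steps to spare.

\begin{lem}\label{l:safe}
For every $k\ge1$ there is an $H$ for which a $k$-safe history of length $k$ exists.
\end{lem}

\begin{proof}
By transfer, it suffices to find such a history for a nonstandard $H$ in an elementary extension of $\NN$. Call a history \emph{short} if its length is standard. We define two external notions by simultaneous induction on standard $j$. They resemble the side conditions of Hechler forcing.

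A \emph{$j$-rule} $F$ assigns to every short $u\in\HH_j$ with $\ell(|u|)\le j$ a set $F(u)$ that is large at $u$. A short $v\in\HH_j$ \emph{obeys $F$ from $s_0$} if, for all $s$ with $s_0\le s<|v|$ and $\ell(s)\le j$, its entry $Y_s$ is contained in $F(v\res s)$ and is large at $v\res s$.

Let $u$ be short, with $|u|=s$ and $\ell(s)=j+1$. An internal set $Y\subseteq\HH_j$ is \emph{large at $u$} if there is a $j$-rule $F$ such that $Y$ contains every short $v\in\HH_j$ that properly extends $\pi_j(u)$ and obeys $F$ from $s$.

The only $0$-rule is empty. Largeness at $u$ depends only on $\pi^{|u|}(u)$, and the full set is large. By induction on the level, the intersection of two sets large at $u$ is large at $u$: intersect the witnessing rules pointwise. A \emph{rule} is defined like a $j$-rule, but on $\HH$ and for all levels, and ``obeys'' means ``obeys from $0$''. A short history that obeys a rule $F$ can be prolonged by any standard number of steps and still obey $F$, by appending the values of $F$. It therefore suffices to find, for each standard $r$, a rule $F_r$ such that all short histories obeying $F_r$ are $r$-safe.

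For $r=0$, fix a witnessing rule for every pair $(u,Y)$ with $Y$ large at $u$. Let $v$ be short, with entries $Y_s$. Consider the $s<|v|$ such that $\ell(s)>\ell(|v|)$ and $Y_s$ is large at $v\res s$, and let $G_s$ be the witness fixed for $(v\res s,Y_s)$. Let $F_0(v)$ be the intersection of the finitely many sets $G_s(\pi^s(v))$, each of which is large at $v$. If $v$ obeys $F_0$ and $s<m\le|v|$, then $\pi^s(v\res m)$ obeys $G_s$ from $s$. So it belongs to $Y_s$, and $v$ is $0$-safe.

Now let $F_r$ be given. Suppose that $u$ obeys $F_r$, and put $s=|u|$ and $j=\ell(s)-1$. We claim that the internal set $P_r(u)$ is large at $u$. For a short $v\in\HH_j$ extending $\pi_j(u)$, define an extension $\hat v$ of $u$ of length $|v|$ step by step. At a step $s'\ge s$ of level at most $j$ copy the entry of $v$, and at any other step use $F_r(\hat v\res s')$. Then $\pi_j(\hat v)=v$. Define a $j$-rule $G$ by $G(v)=F_r(\hat v)$ on extensions of $\pi_j(u)$, and by the full set elsewhere.

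If $v$ properly extends $\pi_j(u)$ and obeys $G$ from $s$, then $\hat v$ obeys $F_r$. Prolonging $\hat v$ by $r$ steps gives an $r$-safe history, so $v\in P_r(u)$. This proves the claim. Put $F_{r+1}(u)=F_r(u)\cap P_r(u)$ if $u$ obeys $F_r$, and $F_{r+1}(u)=F_r(u)$ otherwise. A history obeying $F_{r+1}$ obeys $F_r$, as do its initial segments, so it is $(r+1)$-safe.
\end{proof}

Next we write histories into an oracle. Information is hidden in trees of alternating gates, as in Sipser \cite{Sip}, and is protected by block restrictions, as in the oracle construction of \cite{Kol}. We use H\aa stad's second switching lemma \cite{Has} in the following decision tree form.

\begin{thm}[{\cite[Lemma 2]{Tha}}, with $p=q$]\label{t:switch}
Let $f$ be a DNF or CNF of width $\kappa$ in variables that are partitioned into blocks, and let $0<q<1/(13\kappa)$. Star each variable independently with probability $q$, and set the others to $1$. Independently, declare each block live with probability $q$. In a live block set all starred variables except the first to $1$. In the other blocks set the starred variables to $0$. Then for every integer $s\ge1$ the restricted function has a decision tree of depth less than $s$, except with probability at most $(13q\kappa)^s$.
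\end{thm}

The \emph{milestones} are the numbers $t_0=2$, $t_1=3$, $t_{i+2}=2^{t_i}$. (Such interleaved towers are also used in \cite{Kol}.) We have $t_{i+1}>t_i^{\,i}$ for $i\ge6$. When $i$ is understood, we write
\[
n=t_{i-1},\qquad a=t_i,\qquad y=t_{i+1}=2^n,\qquad y_s=y^{2^s},\qquad N=y^n=2^{n^2}.
\]

Fix a computable list $\varphi_1,\varphi_2,\dots$ of all relational formulas, with the free variables of $\varphi_j$ among $\bar x=x_1,\dots,x_j$. Let $h_j$ be the length of $\varphi_j$, and let $d_j=1+h_1+\dots+h_j$.

The \emph{cell} $(j,b)$, of level $j$, is a tree of NAND gates. Its root has $R=b\,a^{d_j}$ subtrees, called \emph{branches}, each a complete $a$-ary tree of depth $d_j$. Leaf number $z$ holds the value of $\alpha$ at the \emph{address} $2\langle j,\langle b,z\rangle\rangle+5$. Distinct leaves have distinct addresses, and no address is a milestone. If $b\ge a$ and $a$ is large compared with $j$, the addresses of the cell lie in $[b,R^9]$. A $\Delta_0(\alpha)$ formula $\cell_j(a,b)$ says that the root has value $1$.

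\begin{lem}\label{l:oracle}
There are $\Delta_0(\alpha)$ formulas $\varphi_j^*(a,e,\bar x)$, computable from $j$, and a computable function $i(H)$ with the following property. Let $i\ge i(H)$ and $A'\subseteq[0,a)$. Then $H,|\HH|<a$ and $y_H^{\,H}<N$. For any injective numberings $\#$ of the sets $\HH_j$ by numbers below $a$, there are sets $O_u\subseteq[0,N)$, $u\in\HH$, such that:
\begin{enumerate}
\item[(i)] $O_u\cap[0,a)=A'$, and $y$ is the only milestone in $O_u\setminus A'$.
\item[(ii)] For $s\le|u|$, the sets $O_u$ and $O_{u\res s}$ agree below $y_s$.
\item[(iii)] Let $Y_s$ be an entry of $u$, and let $e,m<a$. Then $(\NN,O_u)$ satisfies $\cell_{\ell(s)}(a,\,2(y_s+\langle e,m\rangle)+1)$ if and only if $(e,m)=(\#v,|v|)$ for some $v\in Y_s$.
\item[(iv)] For $j\le H$ and $\bar x\le y_H$,
\[
([0,N),O_u)\models\varphi_j(\bar x)\iff(\NN,O_u)\models\varphi_j^*(a,\#\pi_{j-1}(u),\bar x).
\]
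\end{enumerate}
\end{lem}

\begin{proof}
All estimates below hold once $i$ exceeds a bound computable from $H$. In particular we assume $a>n^{100}$. Put $\kappa=n^3$ and $q=1/(100\kappa)$, so that $13q\kappa<1/4$.

We use the cells $(j,b)$ with $j\le H$ and $a\le b\le N^{1/10}$. Their addresses lie in $[a,N)$, and we regard the bits there as Boolean variables. Outside these addresses every $O_u$ agrees with $A'\cup\{y\}$, which gives (i).

The construction has stages $j=1,\dots,H$. Stage $j$ consists of $h_j$ rounds of restrictions, a pruning step, and the writing of the cells of level $j$. Only the writing depends on $u$, and it depends only on $\pi_j(u)$. We maintain the following invariant. After $D$ rounds in total, every branch of an unwritten cell of level $j'$ is of one of two kinds:
\begin{itemize}
\item it is \emph{pruned}, that is, all its variables are fixed and its value is $1$; or
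\item it has been reduced to a NAND tree of depth $d_{j'}-D$, with fan-in at least $qa/2$ at the bottom and $a$ elsewhere, whose inputs are literals of its unfixed variables, one for each.
\end{itemize}
Before each round we rename the variables so that these literals are positive.

\emph{Restrictions.} For $v\in\HH_{j-1}$ and $\bar x\le y_H$, let $f_{v,\bar x}$ be the propositional translation of $\varphi_j(\bar x)$ over $[0,N)$, with the cells of level below $j$ filled in according to $v$. This is an AND/OR formula over literals, of depth at most $h_j$. Altogether these formulas have $2^{O(n^2)}$ gates, the constant depending on $H$. Call $X=a+\max\bar x$ the \emph{size} of $(v,\bar x)$. At most $X^{j+1}$ pairs have size $X$.

In each round apply Theorem \ref{t:switch}, taking as blocks the sets of inputs of the bottom gates. A given block has no star with probability at most $e^{-q^2a/2}$. A given gate one level higher has fewer than $qa/2$ live children with probability at most $e^{-qa/8}$. There are $2^{O(n^2)}$ gates, so with probability $1-o(1)$ neither happens anywhere. Each live bottom gate then becomes a literal and each other bottom gate becomes $1$. This preserves the invariant.

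Suppose that before round $h$ all gates of height below $h$ in the formulas $f_{v,\bar x}$ have decision trees of depth less than $\kappa$. The gates of height $h$ are then DNFs or CNFs of width $\kappa$. After the round they have such trees too, except with probability $2^{O(n^2)}4^{-\kappa}=o(1)$. In the last round we also apply Theorem \ref{t:switch} to $f_{v,\bar x}$ itself, with $s=\lceil(j+3)\log X\rceil$. The total probability of failure for these applications is at most $\sum_{X\ge a}X^{j+1}X^{-2(j+3)}=o(1)$. Fix restrictions for which nothing fails. Every $f_{v,\bar x}$ now has a decision tree with fewer than $X^{j+3}$ leaves.

\emph{Pruning.} Put $c=4j+10$. Whenever a tree for a pair of size $X$ queries a variable in a cell with $R>X^c$, prune the branch that contains this variable. This is possible because an unpruned branch can take either value. A cell loses at most
\[
\sum_{X\le R^{1/c}}X^{j+1}X^{j+3}\le\sqrt R
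\]
branches. Since $H\sqrt R<R$, the root of every unwritten cell can still take either value. The tree for a pair of size $X$ now queries only addresses up to $X^{9c}$.

\emph{Writing.} We fix the remaining variables of level $j$ so as to give the roots the following values. For $e=\#v$ put $g(l,z,\varepsilon)=2(a+\langle e,\bar x,l,z,\varepsilon\rangle)$, and number the accepting paths of the tree for $f_{v,\bar x}$ from $0$. The cell $(j,g(l,0,2))$ gets value $1$ if there is an $l$-th accepting path. For $\varepsilon\in\{0,1\}$, the cell $(j,g(l,z,\varepsilon))$ gets value $1$ if that path requires the bit $\varepsilon$ at address $z$. This is done for all $v$ and $\bar x$, independently of $u$.

For each cell $(j,\,2(y_s+\langle e,m\rangle)+1)$ with $s<H$, $\ell(s)=j$ and $e,m<a$, choose one assignment giving value $0$ and one giving value $1$. In $O_u$ use the one required by (iii) if $s<|u|$, and the one giving $0$ if $s\ge|u|$. All other cells of level $j$ get value $0$. The indices used are distinct and below $N^{1/10}$. This gives (iii). It also gives (ii), because the cells for step $s$ have addresses above $y_s$.

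Finally, let $\varphi_j^*(a,e,\bar x)$ be
\begin{multline*}
\exists l<X^{j+3}\,\Big[\cell_j(a,g(l,0,2))\ \wedge\ \forall z\le X^{9c}\\
\big((\cell_j(a,g(l,z,1))\to\alpha(z))\wedge(\cell_j(a,g(l,z,0))\to\neg\alpha(z))\big)\Big].
\end{multline*}
This formula does not depend on $H$ or $i$. It evaluates the stored tree on the oracle. The tree computes $f_{v,\bar x}$ under \emph{every} assignment to the variables left after pruning, so neither the writing nor the later stages affect its correctness. This proves (iv).
\end{proof}

We fix exponents $c_j\ge1$, computable from $j$, such that for $e<a$ the evaluation of $\varphi_j^*(a,e,\bar x)$ involves only numbers below $(a+\max\bar x)^{c_j}$.

\section{The theory $T$}\label{s:theory}

Let $H_k$ be the least $H$ given by Lemma \ref{l:safe} for $k$, and let $\eta_k$ be the first $k$-safe history of length $k$. Enlarge $i(H)$ so that it also bounds the time needed to list the $r$-safe histories and to compute $\varphi_j,\varphi_j^*,c_j$, for all $r,j\le H$. Let $k(i)$ be the largest $k\le i$ such that $H_k$, $\eta_k$ and $i(H_k)$ are computed within $i$ steps and $i(H_k)\le i$. It is defined from some $i_0\ge6$ on, and it tends to infinity.

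Put $A\cap[0,t_{i_0})=\emptyset$. For $i\ge i_0$ let $k=k(i)$, $H=H_k$ and $\eta=\eta_k$. Apply Lemma \ref{l:oracle} to $A'=A\cap[0,t_i)$, with numberings such that $\#\pi_j(\eta)=0$ for all $j$. Take the first family $(O_u)$ found by exhaustive search, and let $A$ agree below $t_{i+1}$ with $O_\emptyset$, the set for the empty history. Then $A$ contains no milestone.

Let the \emph{record} $S_i$ consist of $k$, $H$, $\eta$, the lists of $r$-safe histories for $r\le k$, the numberings, and the sets $O_u$. It is computed in time elementary in $t_i$. Hence for some constant $C$ the whole computation is coded below $t_{i+C}$, and ``$S=S_i$'' is a $\Delta_0$ relation in the parameter $t_{i+C}$. We express ``$t=t_i$'' by a relational formula without $\alpha$, evaluated in $[0,t]$.

Fix a true $\Pi_1$ sentence $\beta$, without $\alpha$, which states:
\begin{itemize}
\item the recursion equations for milestones, their uniqueness and monotonicity, and the growth estimate above;
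\item the Tarski conditions for the usual $\Delta_0$ satisfaction predicate for finite structures;
\item that if $i\ge i_0$ and $t_{i+C}$ exists, then there is a unique record $S_i$, and it has all the properties listed above and in Lemma \ref{l:oracle}, expressed by means of that predicate;
\item that the sets in $S_i$ contain no milestone other than $t_{i+1}$, and agree below $t_{i'+1}$ with those in $S_{i'}$ for $i_0\le i'\le i$.
\end{itemize}
Let $B=\ido+\beta$. No proof from Section \ref{s:oracle} has to be formalized, since $\beta$ asserts the conclusions. If $i$ is nonstandard in a model of $B$, then so are $k$ and $H$.

A \emph{regular segment} is a structure $([0,x],O_\emptyset)$ taken from a model of $B$, where $O_\emptyset$ comes from a record $S_i$ in that model and $x<t_{i+1}$. Let $\Theta$ be the set of relational sentences true in all regular segments. By the completeness theorem, $\Theta$ is recursively enumerable.

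An \emph{alarm} is a milestone that belongs to $\alpha$. For a test $\sigma$, compute an index $j\ge2$ such that $\varphi_j$ says
\[
\text{``there are an alarm $y$ and $w<y^{2^{x_2}}$ such that $\sigma(x_1,w)$''.}
\]
We suppress the dummy variables $x_3,\dots,x_j$, which are set to $0$. Let $\sigma^\bot(x,b)$ be the $\Delta_0(\alpha)$ formula saying that there are consecutive milestones $a<y$ and a number $s$ such that $\alpha(y)$, $\ell(s)=j$, $b=y^{2^s}>(y+x)^{c_j}$, and
\begin{equation}\label{e:cert}
\forall e,m<a\ \big[\cell_j(a,\,2(b+\langle e,m\rangle)+1)\to\neg\varphi_j^*(a,e,x,m)\big].
\end{equation}
Informally, $\sigma$ occurs for $x$ on none of the continuations allowed at step $s$. Put $c_\sigma=c_j2^{2^j}$.

Let $T$ be the least set of sentences containing the following axioms.
\begin{enumerate}
\item[(T1)] The axioms of $\ido(\alpha)$.
\item[(T2)] For $\psi\in\Theta$: for every $x$, if there is no alarm in $[0,x]$, then $\psi^{\le x}$.
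\item[(T3)] For every test $\sigma$: \ $\forall x,w,b\ \neg(\sigma(x,w)\wedge\sigma^\bot(x,b))$.
\item[(T4)] For all tests $\rho,\sigma$ such that $T\vdash\forall x,z,w\,\neg(\rho(x,z)\wedge\sigma(x,w))$:
\[
\forall x,y,z\ \big(y\text{ is an alarm}\wedge\rho(x,z)\ \to\ \exists b\le(y+z)^{c_\sigma}\,\sigma^\bot(x,b)\big).
\]
\end{enumerate}
This is an inductive definition. Each axiom (T4) is added because of a proof from finitely many earlier axioms. So $T$ is a recursively enumerable set of $\Pi_1(\alpha)$ sentences, and by Craig's trick it has a recursive $\Pi_1(\alpha)$ axiomatization. Axioms (T3) and (T4) hold trivially when there is no alarm. As $\NN\models B$, we get $(\NN,A)\models T$.

We now show that alarms are compatible with $T$. Fix $W\models B$ and a nonstandard $i$ with $t_{i+C}\in W$, and use the notation of the record $S_i$. For standard $r$, call a $\Pi_1(\alpha)$ sentence $\forall\bar x\,\delta$ \emph{$r$-valid} if
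\[
(W,O_u)\models\forall\bar x\le y_{|u|-r}\ \delta(\bar x)
\]
for every $r$-safe history $u\in W$ with $|u|\ge r$. An $r$-valid sentence is $(r+1)$-valid. A sentence is \emph{valid} if it is $r$-valid for some standard $r$.

\begin{lem}\label{l:valid}
Every axiom of $T$ is valid.
\end{lem}

\begin{proof}
First, a $\Pi_1(\alpha)$ consequence of finitely many valid sentences is valid. Indeed, there is a standard $d$ such that, in any model of $\mathrm{PA}^-$ and for any $b\ge2$, if the premises hold for arguments up to $b^{2^d}$, then the conclusion holds for arguments up to $b$. Otherwise compactness gives a cut $b^\NN$ that satisfies the premises and refutes the conclusion; this is the usual argument for Parikh's theorem \cite{Par}. So if the premises are $r$-valid, the conclusion is $(r+d)$-valid.

Axioms (T1) hold in $(W,O_u)$ because $O_u$ is coded. If $[0,x]$ contains no alarm, then $x<y$, and $([0,x],O_u)$ is a regular segment by (ii). So (T2) holds as well.

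We check that (T3) is $1$-valid. Let $u$ be $1$-safe of length $m$, and suppose that $\sigma^\bot(x,b)$ holds in $O_u$ with $x,b\le y_{m-1}$. Then $b=y_s$ with $s<m$ and $\ell(s)=j$. Since $u$ is $0$-safe, $v=\pi_{j-1}(u)$ belongs to $Y_s$. By (iii) and \eqref{e:cert}, $\varphi_j^*(a,\#v,x,m)$ is false. By (iv), no $w<y_m$ satisfies $\sigma(x,w)$.

For (T4) we use induction on the definition of $T$. By the first paragraph, we may assume that $\forall x,z,w\,\neg(\rho(x,z)\wedge\sigma(x,w))$ is $r$-valid. Choose $r'>r$ with $2^{r'}>2c_\sigma$. Let $u$ be $r'$-safe with $|u|\ge r'$, and let $\rho(x,z)$ hold in $O_u$ with $z\le y_{|u|-r'}$. Recall that $x\le z$. Take the least $s$ such that $\ell(s)=j$ and $y_s>(y+z)^{c_j}$. Level $j$ occurs every $2^j$ steps, so
\[
y_s\le(y+z)^{c_\sigma}<y_{|u|}.
\]
In particular $s<|u|$. It remains to verify \eqref{e:cert} in $O_u$ for $b=y_s$.

Suppose that the cell for $(e,m)$ has value $1$. By (iii), $(e,m)=(\#v,|v|)$ for some $v\in Y_s$. As $u$ is $(r+1)$-safe, $v\in P_r(u\res s)$. So there is an $r$-safe $u'$ extending $u\res s$, with
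\[
s<m\le|u'|-r\qquad\text{and}\qquad v=\pi_{j-1}(u'\res m).
\]
By (ii), the sets $O_u$, $O_{u'}$ and $O_{u'\res m}$ agree below $y_s$, and the last two agree below $y_m$.

Since $z<y_s$, the fact $\rho(x,z)$ holds in $O_{u'}$. By $r$-validity, no $w<y_m$ satisfies $\sigma(x,w)$ in $O_{u'}$. The same is then true in $O_{u'\res m}$. By (iv), $\varphi_j^*(a,e,x,m)$ is false in $O_{u'\res m}$. Its evaluation involves only numbers below $(2a+x)^{c_j}<y_s$, so it is false in $O_u$. This proves \eqref{e:cert}, and the axiom is $r'$-valid.
\end{proof}

Call $\FF=([0,N),O_\eta)$, for any $W$ and $i$ as above, a \emph{future}. Here $\eta$ is $k$-safe of length $k$, and $k$ is nonstandard. So Lemma \ref{l:valid} shows that every future satisfies the following statements, for each standard $d$:
\begin{equation}\label{e:future}
\begin{gathered}
\text{there is exactly one alarm $y$, the power $y^d$ exists, and}\\
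\text{each axiom of $T$ holds for all arguments up to $y^d$.}
\end{gathered}
\end{equation}
These are expressed by relational sentences. Consequently, in any structure that satisfies all sentences true in all futures, the cut $y^\NN$ is a model of $T$ with an alarm.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

One case of the proof rests on the following known result, in the language without $\alpha$.

\begin{thm}[\cite{WP}, see also \cite{Ada90,DP}]\label{t:WP}
Every countable model of $\ido+\exp+\bs$ has a proper end extension to a model of $\ido$.
\end{thm}

The implication from (2) to (1) in Theorem \ref{t:main} is standard. Given an instance of collection whose premise holds in $M$, every new element of the extension bounds the witnesses. By $\Delta_0(\alpha)$ induction there is a least bound, and it must lie in $M$.

For the converse, let $M$ be a countable model of $T+\bs(\alpha)$. We distinguish three cases.

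\medskip
\noindent\textbf{Case 1: $M$ contains an alarm.}
We omit types with the help of collection, in the manner of \cite{PK,WP}. Add constants for the elements of $M$ and new constants $\gamma_0,\gamma_1,\dots$. Let $U$ consist of $T$, the $\Delta_0(\alpha)$ diagram of $M$, and the sentences $\gamma_0>m$ for $m\in M$. It is consistent by compactness. A \emph{condition} is a $\Delta_0(\alpha)$ sentence consistent with $U$.

We claim that if $b\in M$ and $p\wedge\gamma_l\le b$ is a condition, then $p\wedge\gamma_l=m$ is a condition for some $m\in M$. Suppose not. Let $g$ code the elements of $M$ named in $p$. Choose a test $\sigma$ such that $\exists w\,\sigma(\langle m,d,g\rangle,w)$ expresses
\[
\exists\bar\gamma\ (p\wedge\gamma_l=m\wedge\gamma_0>d).
\]
For each $m\le b$ there is $d\in M$ such that $T$ and a finite part of the diagram refute this sentence. Quantify the remaining parameters of that finite part existentially. We obtain a test $\rho$ that is provably incompatible with $\sigma$ in $T$, with $M\models\exists z\,\rho(\langle m,d,g\rangle,z)$.

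The test $\rho$ depends on $m$, but $\sigma$ does not. Thus (T4) gives
\[
M\models\forall m\le b\ \exists d,b'\ \sigma^\bot(\langle m,d,g\rangle,b').
\]
By $\bs(\alpha)$, the quantifiers on $d$ and $b'$ can be bounded by some $e\in M$. The resulting sentence belongs to the diagram. Together with (T3) it refutes $p\wedge\gamma_l\le b\wedge\gamma_0>e$. So $p\wedge\gamma_l\le b$ is not a condition, and the claim follows.

Now build a sequence of ever stronger conditions that:
\begin{itemize}
\item decides every $\Delta_0(\alpha)$ sentence;
\item names every closed term, and a witness for every accepted bounded existential sentence, by some $\gamma_l$;
\item for all $l$ and $b\in M$, accepts either $\gamma_l>b$ or $\gamma_l=m$ for some $m\in M$.
\end{itemize}
The last requirement can be met by the claim. The term model satisfies exactly the accepted $\Delta_0(\alpha)$ sentences. These include the diagram, the sentences $\gamma_0>m$, and all closed instances of the $\Pi_1(\alpha)$ axioms of $T$. So it is a proper end extension of $M$ to a model of $T$.

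\medskip
\noindent\textbf{Case 2: $M$ has no alarm and has a largest milestone $a$.}
We turn a bounded description of a larger structure into an end extension, an idea used in \cite{Fer,Kol}. Let
\[
\Gamma=\{\varphi_j(\bar m):\ j\ge1,\ \bar m\in M,\ M\models\varphi_j^*(a,0,\bar m)\}.
\]
For $b\ge a$ in $M$ and standard $J$, let $M_{b,J}$ be the interval $[0,b]$ expanded by the relations $\varphi_j^*(a,0,\bar x)$, $j\le J$. For a future $\FF$ with index $i$ and for $t_i\le b<t_{i+1}$, let $\FF_{b,J}$ be $[0,b]$ expanded by the relations that $\varphi_1,\dots,\varphi_J$ define in $\FF$.

We claim that a sentence $\chi$ true in all structures $\FF_{b,J}$ is true in all $M_{b,J}$. Let $c=\max_{j\le J}c_j$. Consider the relational sentence which says that, for the largest milestone $a$ and every $b\ge a$ such that $(2b)^c$ exists, $\chi$ holds in $[0,b]$ with the relations $\varphi_j^*(a,0,\bar x)$. It is true in every infinite regular segment, by (ii), (iv) and the choice $\#\pi_{j-1}(\eta)=0$. By compactness it is true in every regular segment above some standard size. As $a$ is nonstandard, (T2) shows that it holds in the interval $[0,(2b)^c]$ of $M$. This proves the claim.

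The claim has the following consequences.
\begin{enumerate}
\item[(a)] $\Gamma$ is consistent and complete, and contains the atomic diagram of $M$. Indeed, in each $\FF_{b,J}$ the added relations respect logical consequence and negation, and are correct on atomic formulas.
\item[(b)] If $\exists z\le m\,\varphi(z,\bar m)$ belongs to $\Gamma$, then so does $\varphi(m',\bar m)$ for some $m'\le m$ in $M$.
\item[(c)] $\Gamma$ contains every sentence true in all futures. For each $m\in M$, it says that there is no alarm in $[0,m]$.
\end{enumerate}
By (a) and (b), none of the countably many types $\{z\le m\}\cup\{z\ne m':m'\le m\}$ is principal over $\Gamma$. The omitting types theorem gives a model of $\Gamma$ that end extends $M$. By (c), its alarm $y$ lies above $M$. By (c) and \eqref{e:future}, the cut $y^\NN$ is a model of $T$.

\medskip
\noindent\textbf{Case 3: $M$ has no alarm and no largest milestone.}
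Consider $\beta$, and the statement that $\alpha$ agrees below $t_{i+1}$ with the set $O_\emptyset$ of $S_i$ whenever $t_{i+C}$ exists. Every regular segment satisfies all instances of these $\Pi_1$ statements that can be evaluated inside it. By (T2), both statements hold in $M$. By $\Delta_0$ induction the milestones are cofinal in $M$, and so $M\models\exp$.

By Theorem \ref{t:WP}, the reduct of $M$ without $\alpha$ has a proper end extension to a model of $\ido$. By overspill, the matrix of $\beta$ holds there up to some $v>M$. Since $M\models\exp$, we have $\log v>M$. So $W=(\log v)^\NN$ is a proper end extension of this reduct. It lies below $v$, and therefore $W\models B$.

Let $t_{i+C}$ be the largest milestone below $\log v$. It lies above $M$. So does $t_i$, because $M$ is closed under passing to the next milestone. Let $K=t_i^{\NN}$, which lies below $t_{i+1}$, and interpret $\alpha$ on $K$ by the set $O_\emptyset$ of $S_i$. This extends $\alpha^M$, since the records agree with one another. The set is coded in $W$, so (T1) holds in $K$. All initial intervals of $K$ are regular segments, so (T2) holds. There is no alarm, so (T3) and (T4) hold. Thus $K$ is the required end extension, and Theorem \ref{t:main} is proved. \qed

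\begin{proof}[Proof of Corollary \ref{c:complete}]
By \eqref{e:future}, $T$ has a model with an alarm. As $T$ is $\Pi_1(\alpha)$, a union of a chain extends it to an existentially closed model $M$ of $T$. This means that every $\Sigma_1(\alpha)$ sentence with parameters in $M$ that is consistent with $T$ and the $\Delta_0(\alpha)$ diagram of $M$ holds in $M$.

If $\exists w\,\sigma(x,w)$ fails in $M$, it is therefore refuted by $T$ and the diagram. As in Case 1, (T4) gives $\exists b\,\sigma^\bot(x,b)$. So $M$ satisfies the $\Pi_2(\alpha)$ sentences
\[
\forall x\ \big(\exists w\,\sigma(x,w)\vee\exists b\,\sigma^\bot(x,b)\big).
\]
Together with $T$, these make the $\Sigma_1(\alpha)$ formulas closed under negation. Hence they make every formula equivalent to a $\Sigma_1(\alpha)$ formula. The complete theory of $M$ is axiomatized by $T$, these sentences, and the $\Sigma_1(\alpha)$ sentences true in $M$.
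\end{proof}

The model in the last proof shows that collection is really needed in Case 1. It fails $\exp$, since otherwise a universal $\Sigma_1(\alpha)$ formula would allow diagonalization. The proper cut $\{c:2^c\text{ exists}\}$ and its complement are both $\Sigma_1(\alpha)$ there. Collection would make this cut $\Delta_0(\alpha)$ definable, so collection fails too. In particular $T+\neg\exp$ does not prove $\bs(\alpha)$, in contrast to the theories sought in \cite{Kol}.

The formula $\sigma^\bot$ has more alternations of bounded quantifiers than $\sigma$. This is what stops an event from referring to its own certificate. It is also why the construction does not conflict with the counterexample that Wilkie and Paris obtain from a provable collapse of the $\Delta_0$ hierarchy.

\end{document}
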